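# A Polynomial-Time Algorithm for Well-Spaced Hyperbolic TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in the hyperbolic plane at pairwise distance at least $\alpha$, the Travelling Salesman Problem (TSP) asks for a shortest closed tour through all of them. Kisfaludi-Bak (SoCG 2020) solved this problem in time $n^{O(\log^2 n)}$ for fixed $\alpha$ and left open whether polynomial time is possible. We show that it is.

More precisely, we give a deterministic $n^{O(\alpha^{-1}\log\alpha^{-1})}$-time algorithm for $\alpha\le 1/2$. Our main technical contribution is a family of separators that can be written down with $O(\log n)$ bits, including the names of all tour edges they meet. A single-exponential dynamic program over these separators then runs in polynomial time.

## 1 Introduction

TSP is NP-hard in the Euclidean plane. Keeping the points apart does not help, since there are hard instances inside the integer grid [IPS82].

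The hyperbolic plane $\mathbb H^2$ behaves differently, because the area of a disc grows exponentially with its radius. Call a point set *$\alpha$-spaced* if its points have pairwise distance at least $\alpha$. Kisfaludi-Bak [K20b] showed that an optimal tour through an $\alpha$-spaced set in $\mathbb H^2$ can be found in time $n^{O(\log^2 n)\max(1,1/\alpha)}$. This is the best published bound we know of. Since Hamiltonian Cycle is polynomial on hyperbolic unit disk graphs [K20a], he raised the following question:

> *Can an optimal tour through well-spaced points in the hyperbolic plane be found in polynomial time?*

**Our result.** The answer is yes, even if close pairs are allowed, provided no unit disc is crowded.

**Theorem 1.1.** Let $P$ be a set of $n$ points in $\mathbb H^2$. An optimal tour through $P$ can be computed deterministically on a real RAM

1. in time $n^{O(\alpha^{-1}\log\alpha^{-1})}$ if $P$ is $\alpha$-spaced and $0<\alpha\le 1/2$, and
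2. in time $n^{O(\beta\log\beta)}$ if every unit disc contains at most $\beta$ points of $P$, where $\beta\geq2$.

In higher dimensions the problem is NP-hard for every fixed $\alpha$, so we obtain a dichotomy (Corollary 7.1).

**Our tools: Rerouting, branching, and a logarithmic threshold.** We adapt the strategy that Bentert, Cavallaro, and Wiederrecht [BCW26] developed for Terminal Cyclability. They reroute three parallel strands of a cycle, deduce that depth forces exponential branching, and obtain logarithmic width. That suffices because their final algorithm is single-exponential. Our proof has the same three ingredients, but the quantity we make logarithmic is the number of bits needed to describe a separator.

### 1.1 A closer look at our result

**From logarithmic width to logarithmic descriptions.** For fixed $\alpha$, it is known that a suitable line crosses only $O(\log n)$ edges of an optimal tour [K20b]. However, these edges are unknown, and naming one costs $\Theta(\log n)$ bits. Enumerating the possibilities for one separator already takes quasi-polynomial time. We therefore let the separator depend on the tour.

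A *trail* is a pair $(\gamma,D)$. Here $\gamma$ is a simple curve that starts at a point of $P$ and consists of finitely many geodesic segments followed by a ray, and $D$ is a set of pairs from $P$. The trail is *valid* for a tour if every tour edge meeting $\gamma$ belongs to $D$.

In case 1 of Theorem 1.1, let $\beta=\Theta(\alpha^{-2})$ be an integer bounding the number of points in a unit disc, and let $\kappa$ be a large constant multiple of $1/\alpha$. In case 2, let $\kappa$ be a large constant multiple of the integer $\beta$. Both running times then read $n^{O(\kappa\log\beta)}$. Collinear instances are solved by sorting, so we assume throughout that $P$ is not collinear.

**Theorem 1.2.** In time $n^{O(\kappa\log\beta)}$ one can compute a family of trails, each with $|D|=O(\kappa\log n)$, with the following property. For every optimal tour $T$ and every $p\in P$, some trail in the family starts at $p$ and is valid for $T$.

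**Theorem 1.3.** Suppose we are given a family of trails with $L$ segments in total, each trail having $|D|\le w$. If some optimal tour has a valid trail in the family from every point of $P$, then an optimal tour can be computed in time $(Ln)^{O(1)}2^{O(w)}$.

### 1.2 Related work

**Hyperbolic geometry.** Logarithmic treewidth underlies the Hamiltonian Cycle algorithm in [K20a], and it also appears for Delaunay complexes of well-spaced points [BHKWW25]. In these settings the graph is known in advance. Krauthgamer and Lee [KL06] gave an approximation scheme for TSP in negatively curved spaces.

**Exact algorithms for Euclidean TSP.** Separators yield time $n^{O(\sqrt n)}$ in the plane [SW98] and $n^{O(\log^2n)}$ for sets of fractal dimension one [SS17]. Closest in spirit to our work, de Berg, Bodlaender, Kisfaludi-Bak, and Kolay [BBKK23] obtained $2^{O(\sqrt n)}$ by bounding the number of candidate sets of crossing edges and using representative sets. Marx and Miltzow [MM16] enumerate separators of an unknown triangulation.

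**Borrowed tools.** Our rerouting lemma is the classical 2-opt exchange, used for a similar purpose in [K20b]. It plays the role of the three-strand lemmas of [GRZ25, BCW26]. We also use patching [A98], the Sperner argument behind tripod decompositions [PS21, DJMMUW20], and the rank-based approach [BCKN15].

### 1.3 Our methods

The proof has three stages.

1. **Finding a foothold.** In the upper half-plane model, a trail descends towards the boundary. Since no three tour edges run in parallel, it can keep clear of edges that come from far above.
2. **Branching on the way down.** The trail repeatedly heads for the less populated of two zones below it. A point with two well-populated zones below it is a branching point. There are few of those, so they are cheap to name. When the trail meets an edge with an expensive end, it follows that edge. This crosses nothing, and it leads to a sparsely populated zone. The progress made pays for the name.
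3. **Cutting along trails.** We decompose the plane into regions bounded by a constant number of pieces of trails and run a dynamic program over these regions.

## 2 Preliminaries

**The hyperbolic plane.** We use the upper half-plane model and call $y$ the *height* of $z=(x,y)$. Lines are vertical half-lines or semicircles centred on the $x$-axis, and angles are Euclidean. We write $d$ for hyperbolic distance and $B(z,r)$ for a closed disc. We use three standard facts.

- **(H1)** We have $d((x,y),(x,y'))=|\ln(y/y')|$ and $d((x,y),(x',y))\le|x-x'|/y$. So for constant $c$, the rectangle $[x-ch,x+ch]\times[h,ch]$ has bounded diameter.
- **(H2)** Along a segment, the height first increases and then decreases, where either part may be absent. A monotone part of height at most $h$ has horizontal extent at most $h$.
- **(H3)** Discs of bounded radius are uniformly bi-Lipschitz to Euclidean discs. In particular, a set of bounded diameter contains $O(\beta)$ points of $P$.

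Our real RAM has square roots. These suffice to compute $e^{d(p,q)}$, and hence to compare lengths by multiplying. Logarithms are binary.

**Tours.** We identify tour edges with geodesic segments. By the triangle inequality, an optimal tour is a shortest closed curve through $P$. For $S\subseteq P$, let $\delta_T(S)$ be the set of edges of $T$ with exactly one end in $S$.

**Lemma 2.1.** Every optimal tour is a simple closed curve.

*Proof.* Suppose it passes twice through a point $z$. Reversing one of the two loops at $z$ gives another closed curve through $P$ of the same length. Neither curve bends at $z$, since we could otherwise cut the corner of one passage while the other still visits $z$. Hence the two passages run along a common line in opposite directions. Follow them away from $z$ on either side. The same argument keeps them on this line until they merge in a U-turn. So $P$ is collinear, a contradiction. ∎

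**Representative sets.** Two perfect matchings on a set $U$ are *compatible* if their multiset union is a single cycle.

**Proposition 2.2** (Bodlaender, Cygan, Kratsch, and Nederlof [BCKN15]). Given a list $\mathcal A$ of weighted perfect matchings on $U$, one can compute in time $|\mathcal A|^{O(1)}2^{O(|U|)}$ a sublist of size at most $2^{|U|}$ with the following property. For every perfect matching $M$ on $U$, the minimum weight of a member compatible with $M$ is the same in both lists. The weights are only compared.

**Proposition 2.3** (Sperner's lemma). Let a plane graph be bounded by a cycle, with all inner faces triangles. Colour its vertices with $1,2,3$ so that each colour occupies a non-empty path of the outer cycle. Then some inner face has vertices of all three colours.

## 3 Preparing the toolkit

Fix an optimal tour $T$. In Sections 3 and 4, an *edge* is an edge of $T$.

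### 3.1 Three is a crowd

**Lemma 3.1.** If $d(z,z')>4r$, then at most two edges meet both $B(z,r)$ and $B(z',r)$.

*Proof.* Orient $T$. Among three such edges, two pass the discs in the same order. Say that, for $i=1,2$, the edge $u_i\to v_i$ passes $p_i\in B(z,r)$ and then $q_i\in B(z',r)$. Replacing these edges by $u_1u_2$ and $v_1v_2$ gives a tour. Estimating the new edges by paths through $p_1,p_2$ and through $q_1,q_2$, the length changes by at most
$$4r-d(p_1,q_1)-d(p_2,q_2)\le 8r-2d(z,z')<0.\qquad∎$$

**Lemma 3.2.** For bounded $r$, the disc $B(z,r)$ meets $O(1+|P\cap B(z,8r)|)$ edges.

*Proof.* At most $2|P\cap B(z,8r)|$ edges have an end in $B(z,8r)$. Any other edge meeting $B(z,r)$ contains two points of $B(z,8r)$ at distance $7r$. Cover $B(z,8r)$ by $O(1)$ discs of radius $r$. Such an edge meets two of these discs whose centres are at distance at least $5r$, and Lemma 3.1 applies. ∎

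**Lemma 3.3.** If $P$ is $\alpha$-spaced and $r\ge\alpha$ is bounded, then $T\cap B(z,r)$ has length $O(r^2/\alpha)$.

*Proof.* Extend $P\cap B(z,r)$ to a maximal $\alpha$-spaced subset of the disc. It has $O(r^2/\alpha^2)$ points, and segments of length at most $2\alpha$ connect it. Take a spanning tree of such segments, add the boundary circle, and join the two. This connected network has length $O(r^2/\alpha)$. Replace $T\cap B(z,r)$ by the network, doubling parts of it to make all degrees even. An Euler tour of the result is a closed curve through $P$, so it is no shorter than $T$. ∎

### 3.2 Finding a foothold

Fix $K=10^5$, $\Lambda=10K$, and $\varepsilon=1/(100\Lambda)$. From now on, $z=(x,y)$. An edge is *tall at $z$* if it reaches height $Ky$. The *window* of $z$ is $[x-10y,x+10y]\times(0,y]$.

**Lemma 3.4.** At most two edges that are tall at $z$ meet the window of $z$. For each such edge $e$ there is a number $x_e$ such that every point $(x',y')$ of $e$ in the window satisfies $|x'-x_e|\le(y-y')/10$.

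*Proof.* Climb along $e$ from a point in the window. By (H2), at any height $h\in[10y,Ky]$ we are within horizontal distance $2h$ of $x$, and hence within distance $2$ of $(x,h)$. The points $(x,10y)$ and $(x,Ky)$ are at distance $\ln 10^4>8$. Lemma 3.1 gives the first claim.

The line through $e$ is vertical or a semicircle of radius at least $Ky$. Below height $y$ it satisfies $|dx/dy|\le 1/10$, and only one of its branches can meet the window. Let $x_e$ be the abscissa of this branch at height $y$. ∎

A *foothold* is a pair $s=(z,\sigma)$ with $\sigma\in\{-1,+1\}$. Its *sector* is
$$\{(x',y') : 0<y'\le y,\ \ (y-y')/2\le\sigma(x'-x)\le y\}.$$
The foothold is *safe* if no edge that is tall at $z$ meets the sector in a point other than $z$.

**Lemma 3.5.** If $z$ lies on an edge $f$ that is tall at $z$, then one of the two footholds at $z$ is safe.

*Proof.* By Lemma 3.4, a tall edge $e$ with $\sigma(x_e-x)\le0$ meets the sector of $(z,\sigma)$ at most in $z$. Since $x_f=x$, this holds for $f$ with either sign. At most one other tall edge meets the window, and we choose $\sigma$ to suit it. ∎

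Let $\mathrm{Box}(z)=[x-\Lambda y,x+\Lambda y]\times(0,\Lambda y]$. If $s$ is safe, then (H2) shows that every edge $f$ meeting its sector outside $z$ satisfies
$$f\subseteq[x-3Ky,x+3Ky]\times(0,Ky]\subseteq\mathrm{Box}(z).\tag{1}$$

### 3.3 Probing the ground

For a foothold $s=(z,\sigma)$, let $c_1=x+0.6\sigma y$ and $c_2=x+0.8\sigma y$. Its two *zones* are
$$Z_i(s)=[c_i-y/50,\ c_i+y/50]\times(0,y/50],\qquad i=1,2.$$
They are disjoint and lie in $\mathrm{Box}(z)$. The *targets* of zone $i$ are the points $(c_i+j\varepsilon y/\beta,\ \varepsilon y)$ for $j=0,\dots,9\beta$. Each such target $z^*$ satisfies $\mathrm{Box}(z^*)\subseteq Z_i(s)$. The segment from $z$ to a target is a *probe*.

**Lemma 3.6.** Let $s$ be any foothold. Every probe lies in the sector of $s$, at heights between $\varepsilon y$ and $y$. Moreover, each zone has a target $z^*$ such that $(z^*,+1)$ is safe and the probe to $z^*$ meets at most $\kappa$ edges.

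*Proof.* A target has the form $(x+\sigma uy,\varepsilon y)$ with $0.59\le u\le0.81$. Its probe lies on the circle centred at $(x-\sigma cy,0)$, where $c=(1-u^2-\varepsilon^2)/(2u)>0$. Hence the probe descends monotonically and lies on the $\sigma$-side of its Euclidean chord. This proves the first claim. In particular, all probes lie in $B(z,r_0)$ for an absolute constant $r_0$.

The sectors of the footholds $(z^*,+1)$ of zone $i$ lie in the window of $(c_i,\varepsilon y)$. By Lemma 3.4, at most two edges tall at this point meet that window, each within a vertical strip of width $\varepsilon y/5$. Each of them makes at most $1.2\beta+1$ targets unsafe. So at least $4\beta$ targets are safe. By Lemma 3.2, the disc $B(z,r_0)$ meets $O(\beta)$ edges. This settles case 2 of Theorem 1.1.

In case 1 we average over the safe targets. Only $O(1)$ edges meet $B(z,\alpha)$, by Lemma 3.2. For any other edge $e$, let $\varphi(e)$ be the angle under which $e\cap B(z,r_0)$ is seen from $z$. A curve of length $\ell$ at distance at least $r$ from $z$ is seen under an angle of at most $\ell/r$. Applying Lemma 3.3 to the radii $2^{j+1}\alpha$ gives
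$$\sum_e\varphi(e)\le\sum_{j\ge0:\ 2^j\alpha\le r_0}\frac{O(4^j\alpha)}{2^j\alpha}=O(1/\alpha).$$
The formula for $c$ shows that the initial direction of a probe is a bi-Lipschitz function of $u$. Thus $e$ meets $O(1+\beta\varphi(e))$ probes of the zone. Summed over the $O(\beta)$ edges concerned, this is $O(\beta/\alpha)$. Hence the probe to some safe target meets $O(1/\alpha)$ edges. ∎

## 4 Branching on the way down

For a foothold $s=(z,\sigma)$, define
$$N(s)=1+|P\cap\mathrm{Box}(z)|,\qquad m(s)=1+\min_{i}|P\cap Z_i(s)|,\qquad\Phi(s)=N(s)\,m(s).$$
We always have $m(s)\le N(s)$. If $N(s)\ge2$, then $m(s)\le(N(s)+1)/2\le\frac34N(s)$.

**Exits.** Let $s$ be safe, and let the edge $f$ meet a probe of $s$ outside $z$. Then $f$ satisfies (1) and reaches height $\varepsilon y$. An end $a=(x_a,y_a)$ of $f$ is *deep* if $y_a<\varepsilon y/(2K)$.

For a deep end $a$, let $z'=(x',y')$ be the first point of height $y'=2y_a$ that we reach when walking along $f$ from $a$. The edge $f$ is tall at $z'$. By Lemma 3.5 we may fix a safe foothold $s(f,a)$ at $z'$, which we call the *exit* at $a$. From (1) and $\Lambda y'<y$ we get
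$$\mathrm{Box}(z')\subseteq\mathrm{Box}(z).\tag{2}$$

The next lemma says that few points have exits with two well-populated zones.

**Lemma 4.1.** Given $P$, a foothold $s$, and an integer $\tau\ge1$, one can compute in polynomial time a set $\mathrm{Cand}(s,\tau)\subseteq P$ of size $O(\beta\tau^2)$ with the following property. If $s$ is safe and $f$ meets a probe of $s$ outside $z$, then $\mathrm{Cand}(s,\tau)$ contains every end of $f$ that is not deep, and every deep end $a$ with $m(s(f,a))\ge N(s)/\tau$.

*Proof.* Write $N=N(s)$. If $N\le2\tau$, take all of $P\cap\mathrm{Box}(z)$. So assume $N>2\tau$.

Ends that are not deep lie in $[x-3Ky,x+3Ky]\times[\varepsilon y/(2K),Ky]$. We include the $O(\beta)$ points of $P$ in this rectangle.

Sort $P\cap\mathrm{Box}(z)$ by abscissa, and mark the abscissa of every $k$th point, where $k=\lceil N/(2\tau)\rceil$. There are at most $2\tau$ marks. For each ordered pair of distinct marks $q_1,q_2$, with $g=|q_1-q_2|$, we include the $O(\beta)$ points of $P$ in
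$$[q_1-16g,\ q_1+16g]\times[2g,4g].$$

Now let $a$ be deep with $m(s(f,a))\ge N/\tau$. Each zone of the exit contains at least $N/\tau-1\ge N/(2\tau)$ points, and therefore at least $k$. By (2), these points lie in $\mathrm{Box}(z)$. So the horizontal intervals of the two zones contain marks $q_1$ and $q_2$, respectively. Then $0.16y'\le g\le0.24y'$, which gives $2g\le y_a\le4g$. Also $|q_1-x'|\le y'$, and $|x_a-x'|\le y'$ by (H2). Hence $|x_a-q_1|\le4y_a\le16g$, and $a$ was included. ∎

We can now take one step whose cost is proportional to its progress.

**Lemma 4.2.** Let $s=(z,\sigma)$ be safe with $N(s)\ge2$. There are a number $\theta\ge16/9$, a safe foothold $s'$, and a curve of at most two segments from $z$ to the point of $s'$, such that

1. $\Phi(s')\le\Phi(s)/\sqrt\theta$,
2. all edges meeting the curve outside $z$ belong to a set $E$ of at most $\kappa$ edges, and
3. given $P$ and $s$, a string of $O(\kappa\log\beta\log\theta)$ bits determines the curve, $E$, and $s'$.

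*Proof.* Write $N=N(s)$ and $m=m(s)$. Apply Lemma 3.6 to the less populated zone of $s$ to obtain a target $z^*$. Let $E$ be the set of edges meeting its probe outside $z$. Let $\theta$ be the maximum of $(N/m)^2$ and all values $N/m(s(f,a))$, where $f\in E$ and $a$ is a deep end of $f$. Then $\theta\ge16/9$.

*Case 1: $\theta=(N/m)^2$.* Follow the probe and set $s'=(z^*,+1)$. Since $\mathrm{Box}(z^*)$ lies in the chosen zone, $m(s')\le N(s')\le m$. Thus $\Phi(s')\le m^2=\Phi(s)/\sqrt\theta$.

*Case 2: $\theta=N/m(s(f,a))>(N/m)^2$ for some $f$ and $a$.* Follow the probe to its last point on $f$. Then follow $f$ to the exit at $a$, and set $s'=s(f,a)$. By Lemma 2.1, the second part meets no other edge, except possibly at its first point, which lies on the probe and differs from $z$. By (2), $N(s')\le N$. Hence
$$\Phi(s')\le\frac{N^2}{\theta}=\Phi(s)\,\frac{N/m}{\theta}\le\frac{\Phi(s)}{\sqrt\theta}.$$

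It remains to encode the step. Let $\tau$ be the least power of two with $\tau\ge\theta$. By Lemma 4.1 and the choice of $\theta$, all ends of edges in $E$ belong to $\mathrm{Cand}(s,\tau)$. We write down $\log\tau$ in unary, the target, the number $|E|$, and the edges of $E$ as pairs of indices into $\mathrm{Cand}(s,\tau)$. We add the case and, in Case 2, the pair $(f,a)$ and the sign of $s'$. This takes $O(\kappa\log(\beta\tau))$ bits, which is within the claimed bound. ∎

*Proof of Theorem 1.2.* Fix $p\in P$. Lemma 3.6, applied to $(p,+1)$, gives a probe from $p$ to a safe foothold $s_0$ that meets at most $\kappa$ edges. We name $p$, the target, and these edges directly, using $O(\kappa\log n)$ bits.

Starting at $s_0$, apply Lemma 4.2 as long as $N\ge2$, and let $\theta_1,\theta_2,\dots$ be the resulting numbers. We have $\Phi(s_0)\le(n+1)^2$, and $\Phi\ge1$ throughout. Therefore
$$\sum_i\log\theta_i\le4\log(n+1).$$
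So there are $O(\log n)$ steps. Together they name $O(\kappa\log n)$ edges and use $O(\kappa\log\beta\log n)$ bits.

The process ends at a safe foothold $(z,\sigma)$ with $P\cap\mathrm{Box}(z)=\emptyset$. By (1), no edge meets its sector outside $z$. We finish with the quarter circle from $z$ to $(x+\sigma y,0)$, which is a ray inside the sector. Every edge meeting the resulting curve has been named. Erasing loops by any fixed rule gives a valid trail.

Decoding uses $P$ but not $T$. The algorithm therefore decodes all bit strings of the permitted length, and discards those that are malformed or name too many edges. ∎

## 5 Cutting along trails

A *hierarchy* on $P$ is a rooted binary tree of non-empty sets. Its root is $P$, its leaves are singletons, and every other set is the disjoint union of its two children.

**Lemma 5.1.** Under the hypothesis of Theorem 1.3, one can compute in time $(Ln)^{O(1)}2^{O(w)}$ a family $\mathcal F$ of pairs $(S,F)$, each with $|F|=O(w)$, with the following property. For some optimal tour $T$ and some hierarchy, $(S,\delta_T(S))\in\mathcal F$ for all members $S$ of the hierarchy.

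*Proof.* We pass to the Klein model, where $\mathbb H^2$ is the open unit disc and geodesics are straight. Fix a Euclidean triangle $\Delta$ containing the closed disc in its interior, and extend the final ray of every trail to $\partial\Delta$. Let $T$ be the optimal tour from the hypothesis, and choose a valid trail $\gamma_p$ from each $p\in P$.

Consider the plane straight-line graph formed by $\partial\Delta$, $T$, and the curves $\gamma_p$. Its vertices are the ends of all segments and all points where two non-parallel segments meet. By Lemma 2.1, every vertex is a corner of $\Delta$ or lies on some $\gamma_p$. Triangulate the inner faces with straight edges and call the result $G$.

A *leg* is a non-trivial path of $G$ that is a single edge, a subpath of some $\gamma_p$, or part of a side of $\Delta$. A cycle is *short* if it is a concatenation of at most twelve legs. The ends of these legs are its *corners*.

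**Claim.** If a short cycle $C$ does not bound an inner face, then some path $Q$ through its interior splits it into two short cycles.

*Proof of claim.* Suppose first that $C$ has at most nine legs. Take an edge of $C$ and the face inside $C$ incident with it. If the third vertex of this face lies on $C$, one of its other two edges is a chord, which we take as $Q$. Otherwise these two edges form $Q$. Each new cycle has at most $10+2$ legs.

Now suppose that $C$ has between ten and twelve legs. Group them into three arcs of at most four consecutive legs. Colour each vertex of $C$ by the arc containing the edge that leaves it clockwise. Every vertex $v$ inside $C$ lies on a trail. Follow that trail from $v$ until it first meets $C$, call this path $\pi_v$, and give $v$ the colour of its end. For $v\in C$, let $\pi_v$ be trivial.

By Proposition 2.3, some face inside $C$ has vertices $v_1,v_2,v_3$ of colours $1,2,3$. Let $t_i$ be the end of $\pi_{v_i}$. The vertices $t_1,t_2,t_3$ divide $C$ into three clockwise paths. Each lies within two arcs and so has at most eight legs. One of them, say the path from $t_1$ to $t_2$, contains at least four corners, not counting its last vertex. The complementary path then has at most nine legs, and it passes through $t_3$. In particular, $t_1$ and $t_2$ are not adjacent on $C$.

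If $\pi_{v_1}$ and $\pi_{v_2}$ are disjoint, let $Q$ consist of these paths and the edge $v_1v_2$. Otherwise, walk back from $t_1$ along $\pi_{v_1}$ until first meeting $\pi_{v_2}$, and follow that path to $t_2$. In both cases $Q$ runs through the interior of $C$ and has at most three legs. ∎

Starting with $\partial\Delta$, split cycles by the claim until only faces remain. Assign each point of $P$ to one incident face, and let $S(C)$ be the set of points assigned to faces inside $C$. A face receives at most three points. After dropping empty and repeated sets and splitting the last sets into singletons, we obtain a hierarchy.

The set $S(C)$ contains all points strictly inside $C$ and none strictly outside. Hence every edge of $\delta_T(S(C))$ meets $C$, and so contains a vertex of $C$. Each vertex of $C$ not on $\partial\Delta$ is a corner or lies on a leg taken from a trail. These vertices are therefore covered by at most $24$ valid trails. Let $D$ be the union of the sets of pairs of these trails. Then $\delta_T(S(C))\subseteq D$, and every point of $P$ on $C$ is an end of a pair in $D$.

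Finally, we enumerate without knowing $T$. Every vertex of $G$ is determined by at most two segments, each taken from the given trails, the sides of $\Delta$, or the segments spanned by $P$. A short cycle is determined by its corners and, for each leg that is not straight, a trail. Together with the trails defining $D$, this gives $(Ln)^{O(1)}$ choices.

For each choice that yields a simple polygon, we add to $\mathcal F$ all pairs $(S,F)$ of the following form. The set $F$ is a subset of $D$, and $S$ consists of the points strictly inside the polygon together with some ends of pairs in $D$. We also add all pairs with $|S|\le3$ and $|F|\le6$. ∎

## 6 A single-exponential dynamic program

*Proof of Theorem 1.3.* Compute $\mathcal F$ by Lemma 5.1. Keep only those $(S,F)$ in which $S\ne\emptyset$ and every member of $F$ has exactly one end in $S$.

For $S\ne P$, a *partial solution* for $(S,F)$ is an acyclic set $X$ of pairs inside $S$ such that every point of $S$ has degree two in $X\cup F$. Each path of $(S,X)$, possibly trivial, links two members of $F$. Thus $X$ defines a perfect matching on $F$, which we weight by the length of $X$. The partial solutions for $(P,\emptyset)$ are the tours.

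We process $\mathcal F$ by increasing $|S|$. For a singleton with $|F|=2$, we store $X=\emptyset$. For larger $S$, we consider all $(S_1,F_1),(S_2,F_2)\in\mathcal F$ such that $S$ is the disjoint union of $S_1$ and $S_2$. For all stored partial solutions $X_1$ and $X_2$ of these pairs, we form
$$X_1\cup X_2\cup(F_1\cap F_2)$$
and keep it if it is a partial solution for $(S,F)$. If $S\ne P$, we then reduce the list by Proposition 2.2. We output the shortest tour found for $(P,\emptyset)$. The total time is $(|\mathcal F|n)^{O(1)}2^{O(w)}$.

For correctness, take the tour $T$ and the hierarchy from Lemma 5.1, and treat the members of the hierarchy from the leaves upwards. We maintain an optimal tour $T'$ such that

- $\delta_{T'}(S)=\delta_T(S)$ for all untreated sets and all maximal treated sets $S$, and
- for each maximal treated set $S$, the restriction $T'[S]$ is stored for $(S,\delta_T(S))$.

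This holds for $T'=T$ once the singletons are treated. When we treat a set $S$, the algorithm generates $T'[S]$ from the two children. If $S=P$, we are done.

Otherwise, the part of $T'$ outside $S$ defines a perfect matching on $\delta_T(S)$ that is compatible with the matching of $T'[S]$. By Proposition 2.2, some stored $X$ is also compatible with it and is no longer than $T'[S]$. Replacing $T'[S]$ by $X$ gives another optimal tour. Only edges inside $S$ change, so the cuts of all sets containing $S$ or disjoint from $S$ are preserved. Hence both conditions still hold. ∎

## 7 The complexity dichotomy

*Proof of Theorem 1.1.* Theorem 1.2 supplies trails with $L=n^{O(\kappa\log\beta)}$ and $w=O(\kappa\log n)$. Theorem 1.3 then finds an optimal tour in time $n^{O(\kappa\log\beta)}$. ∎

The hardness half of the following statement is the familiar embedding of a grid in a horosphere; compare [K20a, K20b].

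**Corollary 7.1.** Fix $\alpha>0$ and $k\ge2$. TSP on $\alpha$-spaced subsets of $\mathbb H^k$ is solvable in polynomial time on a real RAM if $k=2$, and is NP-hard otherwise.

*Proof.* The case $k=2$ follows from Theorem 1.1. Hamiltonian Cycle is NP-complete on finite induced subgraphs of the square grid [IPS82]. Map each vertex $(i,j)$ to $(ci,cj,1)$ in the upper half-space model of $\mathbb H^3\subseteq\mathbb H^k$. Grid points at Euclidean distance $t$ are mapped to points at distance $2\operatorname{arsinh}(ct/2)$. For a large integer $c$, the image is $\alpha$-spaced. An optimal tour uses only grid edges if and only if the graph is Hamiltonian. ∎

## 8 Conclusion

Well-spaced TSP in the hyperbolic plane is solvable in polynomial time. The proof matches a logarithmic threshold to a single-exponential algorithm, as in [BCW26], and applies that threshold to the description length of a separator. We made no attempt to control the degree of the polynomial, which is enormous.

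Two questions remain. Can the problem be solved in time $f(\beta)\cdot n^{O(1)}$? And which other problems admit short trails? Our construction uses optimality only through Lemmas 2.1, 3.1, and 3.3, so other shortest non-crossing networks are natural candidates.

**AI disclosure.** This paper, including its proofs, was written by an AI system and has not been refereed.

## References

- [A98] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45(5), 1998.
- [BBKK23] M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, S. Kolay. An ETH-tight exact algorithm for Euclidean TSP. *SIAM J. Comput.* 52(3), 2023.
- [BCKN15] H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.* 243, 2015.
- [BCW26] M. Bentert, D. Cavallaro, S. Wiederrecht. A dichotomy for terminal cyclability. arXiv:2611.06234, 2026.
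- [BHKWW25] T. Bläsius, J.-P. von der Heydt, S. Kisfaludi-Bak, M. Wilhelm, G. van Wordragen. Structure and independence in hyperbolic uniform disk graphs. *SoCG* 2025.
- [DJMMUW20] V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt, D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67(4), 2020.
- [GRZ25] H. Gahlawat, A. Rathod, M. Zehavi. (Almost-)optimal FPT algorithm and kernel for $T$-Cycle on planar graphs. *ICALP* 2025.
- [IPS82] A. Itai, C. H. Papadimitriou, J. L. Szwarcfiter. Hamilton paths in grid graphs. *SIAM J. Comput.* 11(4), 1982.
- [K20a] S. Kisfaludi-Bak. Hyperbolic intersection graphs and (quasi)-polynomial time. *SODA* 2020.
- [K20b] S. Kisfaludi-Bak. A quasi-polynomial algorithm for well-spaced hyperbolic TSP. *SoCG* 2020.
- [KL06] R. Krauthgamer, J. R. Lee. Algorithms on negatively curved spaces. *FOCS* 2006.
- [MM16] D. Marx, T. Miltzow. Peeling and nibbling the cactus: Subexponential-time algorithms for counting triangulations and related problems. *SoCG* 2016.
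- [PS21] M. Pilipczuk, S. Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. *J. Combin. Theory Ser. B* 151, 2021.
- [SS17] A. Sidiropoulos, V. Sridhar. Algorithmic interpretations of fractal dimension. *SoCG* 2017.
- [SW98] W. D. Smith, N. C. Wormald. Geometric separator theorems and applications. *FOCS* 1998.
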